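\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\oK}{\overline{K}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Syntomic regulators with arbitrary reduction]{On the syntomic regulator of the Hesse cubic curves and Dwork hypersurfaces with arbitrary reduction}
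\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We continue a hypergeometric series ${}_sF_{s-1}$ to a function on the whole of $\C_p$, and prove congruence relations which recover its values on the unit circle from its divergent partial sums. We show that this function and its derivatives give all coordinates of the syntomic regulator of the coordinate symbol on the Dwork hypersurface of degree $s$. The formula holds for every prime $p$, including $p\mid s$, and for every smooth fiber, with no condition on reduction or ramification. For $s=3$, it completes a theorem of Nemoto on the Hesse cubic curves.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime, $W=W(\overline{\F}_p)$ and $K=\operatorname{Frac}(W)$, and let $\C_p$ be the completion of $\oK$. For $\alpha\in\oK$ with $\alpha^3\ne1$, the Hesse cubic curve $x^3+y^3+1=3\alpha xy$ carries the symbol $\{x,y\}\in K_2\otimes\Q$. Its syntomic regulator is a vector in the two-dimensional space $H^1_{\rm dR}$. Building on the work of Asakura \cite{As}, Nemoto \cite[Theorems 1.1 and 1.2]{N2} expresses one coordinate of this vector, namely its cup product with the unit root vector, by a $p$-adic hypergeometric function satisfying Dwork-type congruences. That formula assumes that $p\equiv1\pmod 3$, that $\alpha\in W^\times$, and that the curve has good ordinary reduction.

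In this paper, we remove all of these assumptions, determine the whole vector, and treat hypersurfaces of every degree $s\ge3$. Put $n=s-1$, $\beta_m=m!^s/(sm)!$ and
\[
G(z)=\sum_{m\ge1}\frac{\beta_m}{m^n}z^m
=\frac{z}{s!}\,{}_sF_{s-1}\left(\begin{matrix}1,\ldots,1\\ \frac{s+1}s,\ldots,\frac{2s-1}s\end{matrix};\frac z{s^s}\right),
\qquad G_M(z)=\sum_{m=1}^M\frac{\beta_m}{m^n}z^m .
\]
Since $1\le|\beta_m/m^n|\le(sm)^{2n}$, the series converges $p$-adically exactly for $|z|<1$. We extend it to a function $\sG$ on $\C_p$ as follows. Fix a branch of the logarithm with $\log p\in K$. For $|z|>1$, we put $\sG=-Y_n$, where
\begin{equation}\label{Y}
Y(\e)=\sum_{j\ge0}Y_j\e^j=\gamma(\e)\sum_{m\ge0}\frac{(1-s\e)_{sm}}{(1-\e)_m^s}z^{\e-m},
\qquad \gamma(\e)=\prod_{i\ge1}\frac{\Gamma_p(sp^i\e)}{\Gamma_p(p^i\e)^s}.
\end{equation}
Here $\e$ is a formal variable, $(\cdot)_m$ is the Pochhammer symbol, $z^\e=\exp(\e\log z)$, and $\Gamma_p$ is Morita's Gamma function.

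On the unit circle, $\sG$ is determined by congruence relations. Let $q$ be a power of $p$, let $a\in W$ be the Teichm\"uller lift of $\bar a\in\F_q^\times$, and put $D_a=\{|z-a|<1\}$. Let $\nu_a(q)$ be the number of solutions of $x_1+\cdots+x_s=\bar a\,x_1\cdots x_s=1$ in $\F_q$, and put
\[
A_a(q)=(-1)^s\nu_a(q)+\frac{(1-q)^n-1}{q},\qquad
P_a(T)=\exp\Bigl(-\sum_{i\ge1}\frac{A_a(q^i)}{q^{ni}}\frac{T^i}i\Bigr).
\]

\begin{thm}\label{main1}
The series $P_a(T)$ is a polynomial $\sum_{i=0}^n\pi_iT^i$, and $P_a(1)\ne0$. There is a unique analytic function $\sG$ on $D_a$ such that, for each $z\in D_a$ and all $M\ge1$,
\begin{equation}\label{cong}
\Bigl|\sum_{i=0}^n\pi_iG_{q^{n-i}M}(z)-P_a(1)(1-\beta_Mz^M)\sG(z)\Bigr|\le\kappa(z)\,|M\beta_M|,
\end{equation}
where $\kappa(z)$ is independent of $M$. If $s=3$, $q=p\ge5$, $z\in D_a\cap\Z_p$ and $z\not\equiv27\pmod p$, then with $A=A_a(p)$ we have
\begin{multline}\label{cong3}
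p^3G_{p^2M}(z)-pA\,G_{pM}(z)+G_M(z)\\
\equiv(p^3-pA+1)(1-\beta_Mz^M)\sG(z)\pmod{p^2M\beta_M\Z_p}.
\end{multline}
\end{thm}

For $M=(p-1)q^j$, the number $|\beta_M|>1$ is independent of $j$. Hence \eqref{cong} expresses $\sG(z)$ as a limit of explicit rational functions of $z$.

The second result concerns the Dwork hypersurface
\[
X_k\colon\ x_1^s+\cdots+x_s^s=k\,x_1\cdots x_s
\]
in $\mathbb P^n$. The symbol $\{x_1/x_s,\ldots,x_n/x_s\}$ extends to a class $\xi_k\in H^n_{\mathcal M}(X_k,\Q(n))$. Its image under the regulator of Nekov\'a\v r--Nizio\l{} \cite{NN} gives a vector $r_{\rm syn}(\xi_k)\in H^{n-1}_{\rm dR}(X_k)$. We normalize this vector as the Bloch--Kato logarithm (see Section \ref{reg}). For bad reduction, it may depend on the branch of $\log$.

Put $\partial=\nabla_{d/dk}$, and let $\varpi$ be the regular $(n-1)$-form defined in Section \ref{GM}. The regulator lies in the span of $\varpi,\partial\varpi,\ldots,\partial^{n-1}\varpi$, on which the cup product is non-degenerate. Let $Q$ be the constant multiple of the cup product for which
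\begin{equation}\label{yukawa}
s(1-k^s/s^s)\,Q(\varpi,\partial^{n-1}\varpi)=1 .
\end{equation}

\begin{thm}\label{main2}
For every prime $p$, every $s\ge3$ and every $k\in\oK$ with $k^s\ne s^s$, we have
\[
Q(r_{\rm syn}(\xi_k),\partial^j\varpi)=-\frac{d^j}{dk^j}\,\frac{\sG(k^s)}{k}\qquad(0\le j\le n-1).
\]
\end{thm}

For $s=3$ and $k=3t$, we use the basis $\omega_t=dy/(x^2-ty)$, $\eta_t=xy\,\omega_t$ of \cite{N2}.

\begin{cor}\label{hesse}
Let $s=3$ and $\sY(t)=\sG(27t^3)/(9t)$. For every prime $p$ and every $\alpha\in\oK$ with $\alpha^3\neq1$, we have
\[
r_{\rm syn}(\{x,y\})=-\bigl((1-\alpha^3)\sY'(\alpha)-\alpha^2\sY(\alpha)\bigr)\omega_\alpha-\sY(\alpha)\eta_\alpha .
\]
\end{cor}

For $|3t|<1$, we have $\sY(t)=\frac{t^2}2\,{}_3F_2(1,1,1;\frac43,\frac53;t^3)$. When $p=3$, this single series thus computes the regulator on a disc which contains Tate curves as well as curves with potentially good reduction. We compare the corollary with the $p$-adic and complex formulas of \cite{N2,N1} in Remark \ref{compare}.

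The proofs go as follows. We construct an explicit Frobenius operator $U$ fixing $G$, and continue $G$ as a fixed point of $U$, following Coleman's principle \cite{Co}. A trace formula in the style of Dwork gives Theorem \ref{main1}. The main step towards Theorem \ref{main2} is to show that the Frobenius slope components of a horizontal analytic section are again horizontal and analytic (Theorem \ref{fixed}). This is an analogue of the theorem of the fixed part in Hodge theory \cite{Sc}. We deduce it from the Hyodo--Kato theory of Colmez--Nizio\l{} \cite{CN}, and it allows us to work without an integral model of the family.

For unramified fibers with good reduction, Asakura--Miyatani \cite{AM}, Asakura--Chida \cite{AC} and Asakura--Hagihara \cite{AH} describe full regulators of related symbols by overconvergent functions expanded at a degenerate fiber. Besser \cite{Bes} gives an integral formula for curves with arbitrary reduction, and Bannai--Kings \cite{BK} treat Eisenstein classes on the ordinary locus. The description of hypergeometric Frobenius structures by $\Gamma_p$ goes back to Dwork (see \cite{Ke}). Over $\C$, the inhomogeneous Picard--Fuchs equation which we use appears in Doran--Kerr \cite{DK}, and the extra solution for the Hesse pencil is studied by Zhou \cite{Zh}. The $3$-adic overconvergence of the corresponding Eisenstein series is used by Beukers \cite{Beu}.

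Section \ref{prelim} collects results from $p$-adic analysis. We define $\sG$ in Section \ref{defG} and prove Theorem \ref{main1} in Section \ref{proof1}. Section \ref{slopes} treats slopes of horizontal sections, and Section \ref{syn} contains the proof of Theorem \ref{main2}.

\section{Preliminaries}\label{prelim}
\subsection{$p$-adic Gamma function}
The function $\Gamma_p\colon\Z_p\to\Z_p^\times$ is locally analytic, and $\Gamma_p(0)=1$. The ratio $\Gamma_p(u+1)/\Gamma_p(u)$ is $-u$ if $p\nmid u$, and $-1$ otherwise. Thus
\begin{equation}\label{fact}
(j-1)!=(-1)^j\Gamma_p(j)\,p^b\,b!,\qquad b=\lfloor (j-1)/p\rfloor\quad(j\ge1).
\end{equation}
Let $q=p^d$, $\pi^{p-1}=-p$, and let $\tau$ be the Teichm\"uller character of $\F_q^\times$. For $0<j<q-1$, let $u_i$ be the fractional part of $p^ij/(q-1)$. The Gross--Koblitz formula (see \cite{Ro}, which includes $p=2$) states that the Gauss sum attached to $\pi$ satisfies
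\begin{equation}\label{GK}
-g(\tau^{-j})=\pi^{(p-1)(u_0+\cdots+u_{d-1})}\prod_{i=0}^{d-1}\Gamma_p(u_i).
\end{equation}

\subsection{Functions of the Euler operator}
Put $\theta=z\,d/dz$. For $w\in\C_p^\times$ and $\rho\in p^{\Q}$ with $\rho<1$, let $\sO_\rho(w)$ be the Banach algebra of analytic functions on $|z/w-1|\le\rho$. Let $\phi(u)=\sum b_j\binom uj$ be locally analytic on $\Z_p$. By Amice's theorem \cite{Am}, $|b_j|\rho^{-j}\to0$ for $\rho$ close to $1$. For such $\rho$, Cauchy's inequality shows that
\begin{equation}\label{mahler}
\phi(\theta)f=\sum_{j\ge0}b_j\,z^jf^{(j)}/j!
\end{equation}
converges in the operator norm on $\sO_\rho(w)$. We have $\phi(\theta)(z/w)^u=\phi(u)(z/w)^u$ for $u\in\Z_p$, and this identity may be differentiated in $u$. The monomials $z^m$ $(m\ge1)$ span a dense subspace of $\sO_\rho(w)$, so identities of bounded operators can be checked on them.

\subsection{$p$-adic differential equations}
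Consider a linear differential system over $\Q(z)$. Its \emph{generic radius} on a circle $|z-c|=r$ is the largest radius $\le r$ of an open disc about a generic point of the circle on which all solutions converge. We use the following facts.
\begin{itemize}
\item[(D1)] The generic radius is continuous in $r$ \cite{Ba}.
\item[(D2)] If it equals $1$ on $|z|=1$, then all solutions converge on every residue disc without singular points (Dwork's transfer theorem, \cite{DGS}).
\item[(D3)] Suppose that it equals $1$ on $|z|=1$, and that a residue disc $D$ contains exactly one singular point $c$, which is regular with exponents in $\Q\cap\Z_p$. Put $x=z-c$. Then an invertible matrix over $\sO(D)[1/x]$ transforms the system into $x\,dv/dx=A_0v$, where $A_0$ is constant with rational eigenvalues (Christol's transfer theorem, \cite{Ch,DGS}).
\end{itemize}

\section{Definition of $\sG(z)$}\label{defG}
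\subsection{Frobenius operator}
Put $c_m=\beta_m/m^n$ and
\[
L=sz^{-1}(s\theta-1)(s\theta-2)\cdots(s\theta-n)-\theta^n .
\]
Then $L(c_mz^m)=\beta_{m-1}z^{m-1}-\beta_mz^m$, so that
\begin{equation}\label{LG}
LG=1,\qquad LG_M=1-\beta_Mz^M .
\end{equation}
For $0\le r<p$, we define a locally analytic function on $\Z_p$ by
\[
R_r(u)=p^{-n}\frac{\Gamma_p(pu-r)^s}{\Gamma_p(spu-sr)}\prod_{l=1}^{\lfloor sr/p\rfloor}p(su-l).
\]
Fix $\rho_0<1$ such that the Mahler coefficients of every $R_r$ satisfy $|b_j|\rho_0^{-j}\to0$. For $\rho\ge\rho_0$, we define $U,U'\colon\sO_\rho(w^p)\to\sO_\rho(w)$ by
\[
Uf(z)=\sum_{r=0}^{p-1}z^{-r}\,(R_r(\theta)f)(z^p),\qquad U'f(z)=p^n(R_0(\theta)f)(z^p).
\]

\begin{lem}\label{U}
We have $UG_M=G_{pM}$, $LU=U'L$, $U'1=1$ and $|\beta_{pm}|=|\beta_m|$. In particular, $UG=G$ for $0<|z|<1$.
\end{lem}

\begin{proof}
We have $sc_j=(j-1)!^s/(sj-1)!$. Apply \eqref{fact} to $j=pm-r$, where $b=m-1$, and to $sj$, where $b=sm-1-\lfloor sr/p\rfloor$. This gives $c_{pm-r}=R_r(m)c_m$ for $m\ge1$. Since also $p^nR_0(0)=1$, we obtain
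\[
U(c_mz^m)=\sum_{p(m-1)<j\le pm}c_jz^j\quad(m\ge1),\qquad U'(\beta_mz^m)=\beta_{pm}z^{pm}\quad(m\ge0).
\]
Both $LU$ and $U'L$ therefore send $c_mz^m$ to $\beta_{pm-p}z^{pm-p}-\beta_{pm}z^{pm}$. Finally, $\beta_{pm}/\beta_m=p^nR_0(m)$ is a unit.
\end{proof}

Let $\sE$ be the connection of rank $n+1$ on $B=\mathbb G_m\setminus\{s^s\}$ whose horizontal sections are the vectors $\vec F=(LF,F,\theta F,\ldots,\theta^{n-1}F)$ with $LF$ constant. We identify the fiber $\sE_z$ with the space of germs at $z$ of such functions $F$.

\subsection{The region $|z|>1$}
Let $\sO_\infty$ be the ring of analytic functions on $1<|z|<\infty$. An element of the polynomial ring $\sO_\infty[\log z]$ is determined by its germ at any point (cf.\ \cite{Co}). Let $\mathcal N$ be the $\sO_\infty$-linear derivation with $\mathcal N(\log z)=1$.

\begin{lem}\label{infty}
The functions $Y_0,\ldots,Y_n$ in \eqref{Y} belong to $\sO_\infty[\log z]$, and form a basis of $\sE_z$ for $|z|>1$. With $Y_{-1}=0$, they satisfy
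\[
\mathcal NY_j=Y_{j-1},\qquad LY_j=0\ \ (j<n),\qquad LY_n=-1,\qquad UY_j=p^{j-n}Y_j .
\]
\end{lem}

\begin{proof}
The coefficient of $\e^j$ in $(1-s\e)_{sm}/(1-\e)_m^s$ has absolute value at most $(sm)^j$ for $m\ge1$. This proves the convergence. We have $\mathcal NY=\e Y$ and $Y_0\ne0$, so $Y_j$ has degree $j$ in $\log z$, and the $Y_j$ are independent. The sum $LY$ telescopes to
\[
LY(\e)=-\e^n\gamma(\e)z^\e,
\]
which gives $LY_j$. By definition, $\gamma(p\e)=p^nR_0(\e)\gamma(\e)$. Hence
\[
LUY(\e)=U'LY(\e)=p^{-n}LY(p\e).
\]
Both $UY(\e)$ and $Y(p\e)$ lie in $z^{p\e}\Q_p[[\e]][[z^{-1}]]$. The operator $L$ is injective on this space, because it multiplies a leading term $z^{p\e-m}$ by $-(p\e-m)^n$. Thus $UY(\e)=p^{-n}Y(p\e)$.
\end{proof}

By Lemma \ref{infty}, the generic radius of $\sE$ on $|z|=r$ is $r$ for $r>1$. By (D1), it is $1$ on $|z|=1$.

\begin{lem}\label{overconv}
Let $\sigma(z)=z^p$. There is $\eta<1$ such that $U$ defines a horizontal analytic map $\sigma^*\sE\to\sE$ over the connected set
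\[
\Omega_\eta=\{z : |z|>\eta,\ |z-s^s|>\eta\}.
\]
It preserves the constant $LF$.
\end{lem}

\begin{proof}
Write $z^jF^{(j)}/j!=C_j\vec F$, where $C_j$ is a row vector over $\sO(B)$. On a circle where the generic radius exceeds $\rho_0|z|$, the Gauss norms satisfy $\|C_j\|\rho_0^j\to0$. This applies to $|z|=r$ for $r>1$. By (D1), if $\eta$ is close to $1$, it also applies to $|z|=r$ and $|z-s^s|=r$ for $\eta^p<r<1$. By the maximum principle, $\|C_j\|\rho_0^j\to0$ on each affinoid in $\Omega_{\eta^p}$. So \eqref{mahler} expresses $R_r(\theta)F$ as a linear form in $\vec F$ with coefficients analytic on $\Omega_{\eta^p}$. If $\eta^p>|p|$, then $\sigma^{-1}(\Omega_{\eta^p})=\Omega_\eta$. The assertion now follows from $LU=U'L$ and $U'1=1$.
\end{proof}

\subsection{The unit circle}
Let $a^{q-1}=1$ with $q=p^d$. Put $V_a=\ker(L\mid\sO(D_a))$. This space has dimension at most $n$ and is stable under $U^d$.

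\begin{lem}\label{surj}
The operator $L$ is surjective on $\sO(D_a)$. A solution of $Lf=1$ which is analytic on $D_a\setminus\{s^s\}$ is analytic on $D_a$.
\end{lem}

\begin{proof}
If $s^s\notin D_a$, use (D2) and variation of constants. Suppose that $s^s\in D_a$, so $p\nmid s$. With $x=z-s^s$, there is a constant $c\ne0$ such that
\begin{equation}\label{ind}
Lx^j=c\,j(j-1)\cdots(j-n+2)(j+1-\tfrac n2)\,x^{j-n+1}+O(x^{j-n+2}).
\end{equation}
The exponents lie in $\Z_p$, since $n$ is even if $p=2$. By (D3), an equation $Lf=h$ with $h\in\sO(D_a)$ becomes $(x\,d/dx-A_0)v=\tilde h$, where $\tilde h$ has entries in $\sO(D_a)[1/x]$. On coefficients, this reads $(j-A_0)v_j=\tilde h_j$.

By \eqref{ind}, the equation $Lf=h$ has a solution in $\C_p[[x]]$. It converges on $D_a$, since $\|(j-A_0)^{-1}\|$ grows at most polynomially in $j$. For a solution on the punctured disc, we get $v_j=0$ for $j\ll0$. Thus it is meromorphic, and \eqref{ind} excludes a pole.
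\end{proof}

\begin{prop}\label{trace}
We have $\det(1-TU^d\mid V_a)=P_a(T)$ and $P_a(1)\ne0$.
\end{prop}

\begin{proof}
For the first assertion, it is enough to show that $\tr(U^d\mid V_a)=q^{-n}A_a(q)$, since $q$ may be replaced by its powers.

\emph{Step 1.} Put $\sigma_qf(z)=f(z^q)$. By checking on monomials, we have
\[
U^d=\sum_{j=0}^{q-1}z^{-j}\sigma_qR_{q,j}(\theta),\qquad (U')^d=q^n\sigma_qR_{q,0}(\theta).
\]
Here, for $j=\sum_{i<d}r_ip^{d-1-i}$ with $0\le r_i<p$, we put $R_{q,j}(u_0)=\prod_{i<d}R_{r_i}(u_i)$, where $u_{i+1}=pu_i-r_i$.

Take $\rho$ close to $1$. The operator $\sigma_q$ enlarges the radius of convergence, so $U^d$ and $(U')^d$ are compact on $\sO_\rho(a)$. For the same reason, their generalized eigenspaces $E_\lambda$ and $E'_\lambda$ with $\lambda\neq0$ lie in $\sO(D_a)$. By \cite{Se}, these spaces are finite-dimensional, and the traces are the sums of the eigenvalues. By Lemma \ref{surj}, the space $L^{-1}(E'_\lambda)\subset\sO(D_a)$ is an extension of $E'_\lambda$ by $V_a$. It is stable under $U^d$ and contains $E_\lambda$. Comparing the multiplicities of each $\lambda$, we obtain
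\[
\tr(U^d\mid V_a)=\tr U^d-\tr (U')^d .
\]

In the basis $(z-a)^i$, the diagonal entries of $\sigma_q$ are $q^i$, so $\tr\sigma_q=1/(1-q)$. From $\theta\sigma_q=q\sigma_q\theta$, we get $\tr(\sigma_q\theta^i)=q^i\tr(\sigma_q\theta^i)$, so this trace vanishes for $i\ge1$. By \eqref{mahler}, it follows that $\tr(\sigma_q\phi(\theta))=\phi(0)/(1-q)$. Conjugation by the unit $(z/a)^{j/(q-1)}$ turns $z^{-j}\sigma_q\phi(\theta)$ into $a^{-j}\sigma_q\phi(\theta+\frac j{q-1})$. The term $j=q-1$ cancels $\tr(U')^d$, since $R_{q,q-1}(1)=c_1/c_1=1$. Therefore
\begin{equation}\label{tr}
\tr(U^d\mid V_a)=\frac1{1-q}\sum_{j=0}^{q-2}a^{-j}R_{q,j}\Bigl(\frac j{q-1}\Bigr).
\end{equation}

\emph{Step 2.} We have $R_{q,0}(0)=q^{-n}$. Let $0<j<q-1$, $u_0=j/(q-1)$ and $\chi=\tau^{-j}$. Then the $u_i$ are those of \eqref{GK}, and $u_d=u_0$. Write $su_i=m_i+v_i$ with $m_i\in\Z$ and $0<v_i\le1$, and put $\Pi_i=\prod_{l=1}^{m_i}(su_i-l)\neq0$. The factors of $\Pi_{i+1}$ divisible by $p$ are the numbers $p(su_i-l)$ with $\lfloor sr_i/p\rfloor<l\le m_i$. The functional equation of $\Gamma_p$ thus gives
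\[
R_{r_i}(u_i)=p^{-n}(-1)^{m_{i+1}}p^{m_i}\frac{\Pi_i}{\Pi_{i+1}}\frac{\Gamma_p(u_{i+1})^s}{\Gamma_p(v_{i+1})}.
\]
Take the product over $i$ and apply \eqref{GK}. We find that $q^nR_{q,j}(u_0)$ equals $(-g(\chi))^s/(-g(\chi^s))$ if $\chi^s\ne1$. If $\chi^s=1$, then all $v_i$ are $1$, and it equals $(-g(\chi))^s/q$. In both cases, it is $(-1)^nJ(\chi)$, where
\[
J(\chi)=\sum_{x_i\in\F_q^\times,\ x_1+\cdots+x_s=1}\chi(x_1\cdots x_s)
\]
is the Jacobi sum. Now $\sum_\chi\chi(\bar a)J(\chi)=(q-1)\nu_a(q)$, and $(-1)^nJ(1)=(1-(1-q)^s)/q$. Substituting these into \eqref{tr}, we obtain $q^{-n}A_a(q)$.

\emph{Step 3.} Fixing $x_1,\ldots,x_{s-2}$ leaves a quadratic equation, so $\nu_a(q)\le2q^{n-1}$. Hence $A_a(q^i)=O(q^{(n-1)i})$ in the archimedean sense. The series $\log P_a(T)$ therefore converges on the complex disc $|T|<q$, and $P_a(1)\ne0$.
\end{proof}

By Lemmas \ref{U} and \ref{surj}, $U^d$ acts on the non-empty affine space $\{f\in\sO(D_a):Lf=1\}$. By Proposition \ref{trace}, it has exactly one fixed point, which is consequently independent of the choice of $q$.

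\begin{dfn}\label{def}
We define $\sG$ on $D_a$ to be this fixed point. We put $\sG=G$ on $|z|<1$ and $\sG=-Y_n$ on $|z|>1$.
\end{dfn}

\section{Proof of Theorem \ref{main1}}\label{proof1}
The assertions on $P_a$ are contained in Proposition \ref{trace}. Fix $z_0\in D_a$, and put
\[
\ell(f)=\sum_{i=0}^n\pi_i\,(U^{d(n-i)}f)(z_0).
\]
This is a continuous functional on the Fr\'echet space $\sO(D_a)$, and it vanishes on $V_a$ by the Cayley--Hamilton theorem. By Lemma \ref{surj} and the open mapping theorem, there are $\kappa$ and $\rho<1$ such that $|\ell(f)|\le\kappa\|Lf\|$, where $\|\cdot\|$ is the supremum norm on $|z-z_0|\le\rho$.

Apply this to $f_M=G_M-(1-\beta_Mz_0^M)\sG$. By Lemma \ref{U} and Definition \ref{def}, $|\ell(f_M)|$ is the left-hand side of \eqref{cong} at $z_0$. By \eqref{LG}, we have $Lf_M=\beta_M(z_0^M-z^M)$. Since $|\binom Mj|\le j|M|$, we have $\|z^M-z_0^M\|\le|M|\sup_jj\rho^j$. This proves \eqref{cong}. For $M=(p-1)q^j$, we have $|\beta_M|=|\beta_{p-1}|>1$. Letting $j\to\infty$ gives the uniqueness.

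Suppose now that $z_0$ satisfies the assumptions of \eqref{cong3}. Then $A=p-2-\nu_a(p)$ is the Frobenius trace of the smooth cubic $(x_1+x_2+x_3)^3=\bar ax_1x_2x_3$, and likewise over extensions of $\F_p$. Hence $p^3P_a(T)=p^3-pAT+T^2$.

Let $f\in\sO(D_a)$ be the solution of $Lf=z_0^M-z^M$ with $f(z_0)=\theta f(z_0)=0$, so that $\ell(f_M)=\beta_M\ell(f)$. The leading coefficient $27/z-1$ of $L$ is a unit at $z_0$. Therefore $\theta^2f(z_0)=0$, and $\theta^jf(z_0)\in M\Z_p$ for all $j$ by induction. For $h\in\sO(D_a)$, a check on monomials gives
\[
(\theta^iUh)(z_0)=\sum_{r=0}^{p-1}z_0^{-r}(\phi_{r,i}(\theta)h)(z_0),\qquad
\phi_{r,i}(u)=(pu-r)^iR_r(u)(z_0^{p-1})^u .
\]
The $j$th Taylor coefficient of $\Gamma_p$ at $0$ is integral for $j<p$, and has valuation at least $-j(\frac1p+\frac1{p-1})$ for all $j$ (see \cite{LR}). As $p\ge5$, this and the functional equation show that $p^2\phi_{r,i}$ lies in the subring $\Z_p[pu]+p^3\Z_p\langle u\rangle$ of the Tate algebra. We may substitute $\theta$ termwise, because the $j$th Mahler coefficient of an element of $\Z_p\langle u\rangle$ is divisible by $j!$.

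It follows that $(\theta^iUf)(z_0)\in pM\Z_p$ for all $i$, and then $(U^2f)(z_0)\in p^{-1}M\Z_p$. Thus $p^3\ell(f)=(p^3U^2f-pAUf+f)(z_0)$ lies in $p^2M\Z_p$, which proves \eqref{cong3}.\qed

\section{Slopes of horizontal sections}\label{slopes}
We use the following results on Hyodo--Kato cohomology.
\begin{itemize}
\item[(H1)] For smooth dagger varieties $Z$ over $\C_p$, there are complexes $R\Gamma_{\rm HK}(Z)$ over $K$ with Frobenius $\varphi$ and monodromy $N$, and strict quasi-isomorphisms $\iota\colon R\Gamma_{\rm HK}(Z)\widehat\otimes_K\C_p\simeq R\Gamma_{\rm dR}(Z)$. They are functorial in the derived $\infty$-category \cite[Theorems 1.3 and 4.27]{CN}.
\item[(H2)] For analytifications of algebraic varieties over $\oK$, these data agree naturally with those of Beilinson \cite[Theorem 5.3]{Sh}. The latter give $D_{\rm pst}$ of the \'etale cohomology, compatibly with products \cite{Bei}.
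\item[(H3)] The complement of a closed subspace in a smooth quasi-compact dagger variety over a finite extension of $K$ has finite-dimensional de Rham cohomology \cite{GK}.
\end{itemize}
Changing $\log p$ by $c$ replaces $\iota$ by $\iota\circ\exp(\pm cN)$, which is again functorial. We use the map belonging to our branch.

For the varieties in (H3), and for total complexes of finite diagrams of them, the Dieudonn\'e--Manin decomposition of $H^i_{\rm HK}$ gives a \emph{slope decomposition} of $H^i_{\rm dR}$ over $\C_p$. Pull-back maps preserve it. We write $v^{[\lambda]}$ for the component of slope $\lambda$ of a vector $v$.

Let $S\subset\mathbb A^1_{\oK}$ be open. Call an $S$-scheme \emph{elementary} if it is a product $Z_0\times Z_1$, where $Z_0$ is smooth and quasi-projective over $\oK$ and $Z_1$ is smooth and projective over $S$. For a morphism $Z'\to Z$ of elementary $S$-schemes, the relative cohomology $H^i_{\rm dR}((Z,Z')/S)$ is a vector bundle with connection. Its fibers at points of $S(\oK)$ have slope decompositions over $\C_p$. A connection is \emph{geometric} if it is cut out of a tensor product of such bundles by a horizontal idempotent preserving slopes.

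A subset of $S(\C_p)$ is \emph{wide open} if it is defined by finitely many inequalities $|f|<r$ or $|f|>r$, where $f$ is a polynomial over $\oK$ and $r\ge0$.

\begin{thm}\label{fixed}
Let $v$ be a horizontal analytic section of a geometric connection $\sV$ over a wide open set $\Omega$. For each $\lambda\in\Q$, there is a horizontal analytic section $v^{[\lambda]}$ over $\Omega$ whose value at every $k\in\Omega(\oK)$ is $v(k)^{[\lambda]}$.
\end{thm}

\begin{proof}
Given $m$ morphisms of elementary $S$-schemes, their fiber products over $S$ form a commutative $m$-cube $Z_\bullet$ of elementary $S$-schemes. By the K\"unneth formula and (H2), $\sV$ is a direct summand of the cohomology $H^i_{\rm dR}(Z_\bullet/S)$ of the total complex of such a cube, compatibly with slopes. We may thus assume that $\sV=H^i_{\rm dR}(Z_\bullet/S)$.

The set $\Omega$ is an increasing union of dagger affinoids $\mathcal A$ defined over finite extensions of $K$, and $v$ is overconvergent on each of them. Since $\oK$-points are dense, it suffices to construct $v^{[\lambda]}$ on each $\mathcal A$.

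Let $Z_{\bullet,\mathcal A}$ be the part of the analytification lying over $\mathcal A$. Its terms satisfy (H3), as one sees by compactifying the constant factors. Its de Rham cohomology relative to $\mathcal A$ is $H^*_{\rm dR}(Z_\bullet/S)\otimes\sO(\mathcal A)$. For a single term $Z_0\times Z_1$, this follows from the K\"unneth formula, GAGA for $Z_1$, and Kiehl's comparison theorem \cite{Ki} for $Z_0$; the case of the cube follows. Since $\mathcal A$ is an affinoid curve, the Gauss--Manin sequence
\[
H^i_{\rm dR}(Z_{\bullet,\mathcal A})\longrightarrow\sV(\mathcal A)\xrightarrow{\ \nabla\ }\sV(\mathcal A)\,dk
\]
is exact. Lift $v$ to a class $\tilde v$ in the first term, and let $v^{[\lambda]}$ be the image of $\tilde v^{[\lambda]}$. This section is horizontal and analytic. Its value at $k$ is the pull-back of $\tilde v^{[\lambda]}$ to the fiber $Z_{\bullet,k}$. Since pull-back preserves slopes, this value is $v(k)^{[\lambda]}$.
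\end{proof}

\section{Syntomic regulator of the Dwork hypersurface}\label{syn}
\subsection{Dwork hypersurface}
Let $X\subset\mathbb P^n\times\mathbb A^1$ be the total space of the family $X_k$, and put $S=\{k: k^s\ne s^s\}$. The variety $X$ is smooth of dimension $n$, and $X_S\to S$ is smooth and projective. The open set $X^\circ=\{x_1\cdots x_s\ne0\}$ is isomorphic to $\mathbb G_m^n$. Let $\Delta\subset\mu_s^s$ be the kernel of the product map. The group $\Delta\rtimes\mathfrak S_s$ acts on the fibers, and we denote by $(\cdot)^-$ the part on which it acts by the sign character.

\begin{lem}\label{minus}
In rational motivic cohomology, $p$-adic \'etale cohomology and de Rham cohomology, the restriction $H^*(X)^-\to H^*(X^\circ)^-$ is bijective.
\end{lem}

\begin{proof}
The complement of $X^\circ$ is a divisor with simple normal crossings. Its closed strata are $X_I=\{x_i=0\ (i\in I)\}$ with $1\le|I|\le s-2$, and $X_I/\Delta\simeq\mathbb P^{s-2-|I|}\times\mathbb A^1$. A transposition of two indices outside $I$ acts linearly on this projective space, hence trivially on $H^*(X_I)^\Delta$. Therefore the strata contribute nothing to the sign part of the Gysin spectral sequence.
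\end{proof}

The symbol $\{x_1/x_s,\ldots,x_n/x_s\}$ thus extends uniquely to $\xi\in H^n_{\mathcal M}(X,\Q(n))^-$. We put $\xi_k=\xi|_{X_k}$. Among the exterior powers of the standard representation of $\mathfrak S_s$, only the top one contains the sign character. Hence the de Rham cohomology $H^*(X)^-$ is a line in degree $n$, of slope $n$, spanned by $\Xi=d\log\xi$.

\subsection{Gauss--Manin connection}\label{GM}
In the chart $x_s=1$, put
\[
\varpi=\operatorname{Res}\frac{dx_1\wedge\cdots\wedge dx_n}{x_1^s+\cdots+x_n^s+1-kx_1\cdots x_n},
\qquad\text{so that}\quad\Xi=dk\wedge\varpi .
\]
The following facts are classical (cf.\ \cite{Ka}). The sign part of the cohomology of a smooth fiber lies in degree $n-1$. The bundle $\sH=H^{n-1}_{\rm dR}(X_S/S)^-$ has the basis $\varpi,\ldots,\partial^{n-1}\varpi$, and $\Lambda\varpi=0$, where
\[
\Lambda=s\partial^n-s^{-n}k(k\partial+1)^n=b\,\partial^n+\tfrac n2b'\,\partial^{n-1}+\cdots,\qquad b=s(1-k^s/s^s).
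\]
With $z=k^s$, we have $\Lambda y=L(ky)$.

By Griffiths transversality, $\partial^i\varpi\cup\partial^j\varpi=0$ for $i+j<n-1$. Differentiating these relations gives $\varpi\cup\partial^n\varpi=\frac n2(\varpi\cup\partial^{n-1}\varpi)'$. Together with $\Lambda\varpi=0$, this shows that $b\cdot(\varpi\cup\partial^{n-1}\varpi)$ is constant. It is non-zero by Poincar\'e duality, which justifies \eqref{yukawa}.

Embed $X_S$ in $X\times S$ as the graph of the projection, and put $\sM=H^n_{\rm dR}((X\times S,X_S)/S)^-$. This is a geometric connection with fibers $H^n_{\rm dR}(X,X_k)^-$, and there is an exact sequence
\begin{equation}\label{ext}
0\to\sH\to\sM\to\sO_S\cdot[\Xi]\to0 .
\end{equation}
The $n$-form $\Xi$ vanishes on the fibers, and so defines a section $e$ of $\sM$. It is the unique lift of $[\Xi]$ in $\operatorname{Fil}^n\sM$. Since $\Xi=dk\wedge\varpi$, we have $\partial e=-\varpi$. Here we fix the sign of the boundary map in \eqref{ext}, and hence of the regulator, as in \cite{N2}.

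A local section $ce+h$ with $h\in\sH$ is horizontal if and only if $c$ is constant and $\partial h=c\varpi$. In this case, transversality and \eqref{yukawa} show that $y=Q(h,\varpi)$ satisfies
\begin{equation}\label{jet}
y^{(j)}=Q(h,\partial^j\varpi)\quad(0\le j\le n-1),\qquad\Lambda y=c .
\end{equation}
Thus horizontal sections of $\sM$ correspond bijectively to functions $y$ with $\Lambda y$ constant. For $k\neq0$, the substitution $F=ky$ identifies $\sM$ with the pull-back of $\sE$ under $z=k^s$.

\subsection{Syntomic regulator}\label{reg}
Let $k\in S(\oK)$. By \cite[Theorem A]{NN}, the syntomic regulator is compatible with the \'etale regulator and with the descent spectral sequences. The image of $\xi_k$ is therefore its class in $H^1_{\rm st}\subset H^1$ of the Galois representation $H^{n-1}_{\text{\'et}}(X_k,\Q_p(n))^-$. Now $\xi_k$ is the restriction of $\xi$, and $\xi$ identifies $R\Gamma_{\text{\'et}}(X_{\oK},\Q_p(n))^-[n]$ with $\Q_p$. Hence this class is that of the extension $H^n_{\text{\'et}}(X,X_k;\Q_p(n))^-$, whose de Rham realization is the fiber of \eqref{ext}.

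The slopes of $\sH_k$ lie in $[0,n-1]$. So $[\Xi]$ has a unique lift $e_\varphi(k)\in\sM_k$ of slope $n$, and the regulator vector is
\begin{equation}\label{rsyn}
r_{\rm syn}(\xi_k)=e(k)-e_\varphi(k)\in\sH_k .
\end{equation}
The extension is determined by this vector together with $Ne_\varphi(k)$. Up to sign, the latter is the derivative of the former with respect to $\log p$. Since our branch is arbitrary, Theorem \ref{main2} determines the entire syntomic class. If $Ne_\varphi(k)=0$, then \eqref{rsyn} is the Bloch--Kato logarithm of the class.

Let $\zeta$ be a primitive $s$th root of unity. The automorphism
\[
\delta(x_1,\ldots,x_s;k)=(\zeta x_1,x_2,\ldots,x_s;\zeta^{-1}k)
\]
of $X$ preserves the sign parts, as well as $\Xi$, $k\varpi$ and $Q$.

\begin{prop}\label{small}
For $k\in S(\oK)$ with $|k|<1$, the vector $e_\varphi(k)$ corresponds under \eqref{jet} to the germ of $G(k^s)/k$.
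\end{prop}

\begin{proof}
The map $\delta$ acts on the pair $(X,X_0)$ and fixes $e(0)$ and $e_\varphi(0)$. Its eigenvalues on $\sH_0$ are $\zeta,\ldots,\zeta^n$, none of which is $1$. Hence $e_\varphi(0)=e(0)$.

By \eqref{LG}, the function $G(k^s)/k$ defines a horizontal analytic section $v$ of $\sM$ on the connected wide open set $\{|k|<1,\ k^s\ne s^s\}$. It lifts $[\Xi]$, so the section $v^{[n]}$ of Theorem \ref{fixed} has the values $e_\varphi(k)$. Since $G(k^s)/k=O(k^n)$, we have $v(0)=e(0)=v^{[n]}(0)$. Therefore $v=v^{[n]}$.
\end{proof}

\subsection{Frobenius action}
For $z\in B(\oK)$, transport the slope decomposition of $\sM_k$ to $\sE_z$, where $k^s=z$. The automorphism $\delta$ shows that the result is independent of $k$. Let $F_z\in\sE_z$ be the germ corresponding to $e_\varphi(k)$. Then $F^{[n]}=(LF)\cdot F_z$ for all $F\in\sE_z$.

We also need the Kummer connection $\sL$, with fibers $H^1_{\rm dR}(\mathbb G_m,\{1\}\sqcup\{z\})$. Its horizontal sections correspond to the functions $c_0+c_1\log z$. By the standard description of $D_{\rm st}$ of a Kummer extension, $1$ has slope $0$ and $\log z$ has slope $1$ in every fiber, for our branch of $\log$. Thus $(\log z)^j$ has slope $j$ in $\Sym^n\sL$.

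\begin{lem}\label{hom}
Let $\sV$ be $\sO$, $\sigma^*\sE$ or $\Sym^n\sL$, where $\sO$ is given the slope $n$. Let $\Psi\colon\sV\to\sE$ be a horizontal analytic map over a wide open set. Then the slope-preserving parts of its fibers at $\oK$-points are the fibers of a horizontal analytic map $\Psi^0$.
\end{lem}

\begin{proof}
Pull back to the $k$-line. By Poincar\'e duality, $(\det\sM)^{\otimes2}$ is a trivial connection of constant slope. Hence $\sM^\vee\simeq\bigwedge^n\sM\otimes\det\sM$, up to a constant shift of slopes. Similarly, $\sL^\vee\simeq\sL$ up to a shift. Moreover, $\sigma^*\sE$ becomes the pull-back of $\sM$ under $k\mapsto k^p$. So $\sV^\vee\otimes\sE$ becomes geometric up to a shift, and Theorem \ref{fixed} applies. The resulting section is $\mu_s$-invariant, as its values are, and it descends to the $z$-line.
\end{proof}

\begin{prop}\label{frob}
For every $z\in\Omega_\eta(\oK)$, we have $UF_{z^p}=F_z$.
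\end{prop}

\begin{proof}
By Lemmas \ref{overconv} and \ref{hom}, $\Psi=U-U^0$ is a horizontal analytic map $\sigma^*\sE\to\sE$ over $\Omega_\eta$. It suffices to show that $\Psi=0$, since then $U$ preserves both the slopes and the constant $LF$.

Choose $z_0\in\Omega_\eta(\oK)$ with $|z_0|<1$. By Proposition \ref{small}, both $F_{z_0^p}$ and $F_{z_0}$ are germs of $G$. Since $UG=G$, we have $\Psi(F_{z_0^p})=0$. The horizontal functional $F\mapsto LF$ is thus non-zero on the subconnection $\ker\Psi$ at $z_0$. As $\Omega_\eta$ is connected, the same holds at every point.

Take a point with $|z|>1$. By Lemma \ref{infty}, $\Psi$ kills $\sigma^*F$ for some $F=\sum_{j\le n}\lambda_jY_j$ with $\lambda_n\ne0$. This holds for the germs, and hence over $\sO_\infty[\log z]$. The entries of $\Psi$ lie in $\sO_\infty$, so $\Psi$ commutes with $\mathcal N$. Since $\mathcal N\sigma^*=p\sigma^*\mathcal N$, it kills $\sigma^*\mathcal N^jF$ for $0\le j\le n$. These elements form a basis, so $\Psi=0$.
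\end{proof}

\subsection{Proof of Theorem \ref{main2}}
By \eqref{jet}, \eqref{rsyn} and Proposition \ref{small}, it remains to prove that $F_z$ is the germ of $\sG$ for all $z\in B(\oK)$ with $|z|\ge1$.

\medskip
\fbox{Case I: $|z|=1$}
\smallskip

By Lemma \ref{surj}, the equation $LF=1$ has an analytic solution on each $D_a$. Apply Lemma \ref{hom} to it, with $\sV=\sO$. We obtain an analytic solution $F^{(a)}$ on $D_a\setminus\{s^s\}$ whose germs at $\oK$-points are the $F_z$. By Lemma \ref{surj} again, it is analytic on $D_a$. Proposition \ref{frob} gives $UF^{(a^p)}=F^{(a)}$ on the non-empty open set $D_a\cap\Omega_\eta$, and hence on $D_a$. Thus $F^{(a)}$ is fixed by $U^d$, and $F^{(a)}=\sG$ by Definition \ref{def}.

\medskip
\fbox{Case II: $|z|>1$}
\smallskip

Define a horizontal map $\Theta\colon\Sym^n\sL\to\sE$ over $\sO_\infty[\log z]$ by $(\log z)^j/j!\mapsto-Y_j$. It commutes with $\mathcal N$, so its entries lie in $\sO_\infty$. By Lemma \ref{hom}, the same holds for $\Theta^0$. Hence $F=\Theta^0((\log z)^n/n!)$ is a solution in $\sO_\infty[\log z]$. Its germ at each $\oK$-point is $(-Y_n)^{[n]}=F_z$. By Lemma \ref{infty}, we can write
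\[
F=-Y_n+\sum_{j<n}\lambda_jY_j
\]
with constants $\lambda_j$. Proposition \ref{frob} gives $UF=F$, that is, $(p^{j-n}-1)\lambda_j=0$. Therefore $F=-Y_n=\sG$.\qed

\subsection{The Hesse cubic curve}
\begin{proof}[Proof of Corollary \ref{hesse}]
For $s=3$ and $k=3t$, we have $\varpi=\omega_t/3$ and $\sG(k^3)/k=3\sY(t)$. Since $Q$ is alternating, Theorem \ref{main2} and \eqref{yukawa} give
\[
r_{\rm syn}(\{x,y\})=-(1-t^3)\bigl(\sY'(t)\omega_t-\sY(t)\nabla_{d/dt}\omega_t\bigr).
\]
It remains to substitute $(1-t^3)\nabla_{d/dt}\omega_t=t^2\omega_t-\eta_t$ (see \cite[Corollary 2.5]{N1}).
\end{proof}

\begin{rmk}\label{compare}
We have $((1-t^3)\sY')'-t\sY=1$. If $\phi$ solves the homogeneous equation near $0$, then $(1-t^3)(\phi\sY'-\phi'\sY)=\int_0^t\phi\,dt$. So, near $0$, the coordinates of the regulator in a horizontal basis are
\[
t\,{}_3F_2\left(\begin{matrix}\frac13,\frac13,\frac13\\ \frac23,\frac43\end{matrix};t^3\right),\qquad
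\frac{t^2}2\,{}_3F_2\left(\begin{matrix}\frac23,\frac23,\frac23\\ \frac43,\frac53\end{matrix};t^3\right).
\]
These are the two series in the complex formula of \cite{N1}. Only the first enters the $p$-adic formula of \cite{N2}.

For $\alpha\in W$ with good reduction, the regulator in \cite{N2} is $(1-p^{-2}\varphi)\,r_{\rm syn}(6\{x,y\})$ in our normalization. Pairing with the unit root vector retains the class of this vector modulo the unit root line. Thus \cite[Theorem 1.2]{N2} describes the image of the vector of Corollary \ref{hesse} in this one-dimensional quotient.
\end{rmk}

\end{document}
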